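\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\AC}{{\rm AC}}
\newcommand{\Conn}{{\rm Conn}}
\newcommand{\Dar}{{\rm Dar}}
\newcommand{\Add}{{\rm Add}}
\newcommand{\PR}{{\rm PR}}
\newcommand{\CIVP}{{\rm CIVP}}
\newcommand{\SCIVP}{{\rm SCIVP}}
\newcommand{\A}{{\rm A}}
\newcommand{\AAA}{\A(\Conn\setminus\AC)}
\newcommand{\covM}{{\rm cov}(\mathcal M)}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathbb P^*}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\LIN}{LIN}

\newtheorem{theorem}{Theorem}[section]
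\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Connectivity functions which are not almost continuous:
additive examples and sums.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Conn$ be the class of functions from $\R$ to $\R$ with connected
graph and let $\AC\su\Conn$ be the class of almost continuous functions.
D.~Banaszewski asked whether $\Conn\sm\AC$ contains an additive function
\cite[Question 5.5]{GN}. Ciesielski and Ros{\l}anowski \cite{CR} found
one under an additional set theoretical assumption. We will solve the
problem by giving an example in ZFC. The example can have the Cantor
intermediate value property, and we will show that this is best possible:
an additive connectivity function which is continuous on some Cantor set
must be almost continuous. In particular, there is no example with the
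strong Cantor intermediate value property.

We will also study $\AAA$, the least size of a family of functions
that cannot be translated into $\Conn\sm\AC$. We compute this number under
Martin's Axiom and show that it is not determined by the equations
$\covM=\cc=\omega_2$.
\end{abstract}

\section{Preliminaries.}

No distinction is made between a function and its graph. We regard $\R$
and $\R^2$ as linear spaces over $\Q$ and write $\LIN(X)$ for the span of
$X$. For $Z\su\R^2$ the projection of $Z$ to the first axis is $\pr(Z)$,
and $Z_x=\{y\colon(x,y)\in Z\}$. Unless we say otherwise, an
{\em interval} is bounded, open and nonempty; it is {\em rational} if its
endpoints are. A continuum $C\su\R^2$ is {\em wide} if $\pr(C)$ has more
than one point. A set is {\em large} if it is a dense $G_\delta$ subset of
some interval. Thus every nonmeager Borel subset of $\R$ contains a large
set. If $\varphi$ is a function with large domain, the corresponding
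interval is denoted by $J_\varphi$. As usual, $\cc=|\R|$, and $\covM$ is
the least number of meager sets covering $\R$.

A function $f\colon\R\to\R$ belongs to the class
\begin{itemize}
\item $\Add$ of {\em additive} functions if $f(x+y)=f(x)+f(y)$ for all
$x,y$, that is, if $f$ is a linear subspace of $\R^2$;
\item $\AC$ of {\em almost continuous} functions (Stallings \cite{St}) if
each open subset of $\R^2$ containing $f$ also contains a continuous
function from $\R$ to $\R$;
\item $\Conn$ of {\em connectivity} functions if $f$ is connected or,
equivalently, if $f|_I$ is connected for each connected $I\su\R$;
\item $\Dar$ of {\em Darboux} functions if it has the intermediate value
property;
\item $\CIVP$ ({\em Cantor intermediate value property}) if for all $a<b$
and each Cantor set $T$ between $f(a)$ and $f(b)$ there is a Cantor set
$P\su(a,b)$ with $f[P]\su T$;
\item $\SCIVP$ ({\em strong} CIVP) if, in addition, $P$ can be chosen so
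that $f|_P$ is continuous;
\item $\PR$ ({\em perfect road}) if each $x$ is a bilateral limit point of
a perfect set $P$ such that $f|_P$ is continuous at $x$.
\end{itemize}
We have $\AC\su\Conn\su\Dar$ and $\SCIVP\su\CIVP\su\PR$, and all these
inclusions are proper. (See the survey of Gibson and Natkaniec \cite{GN}.)

Discontinuous additive functions with connected graph go back to Jones
\cite{Jo}. The relations between the above classes inside $\Add$ were
studied by Banaszewski \cite{Ba} and by Ciesielski and Jastrz\c{e}bski
\cite{CJ}. Banaszewski asked whether the inclusion $\AC\su\Conn$ remains
proper there. (See also \cite[Question 5.5]{GN}.) The best result known to
us is the following partial answer.

\begin{theorem}\label{thCR}
{\rm (Ciesielski, Ros{\l}anowski \cite{CR})}
If every union of fewer than $\cc$ meager subsets of $\R$ is meager, then
there is an additive function in $\Conn\cap\CIVP\sm\AC$.
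\end{theorem}

We will show that no assumption beyond ZFC is needed, and that $\CIVP$
cannot be replaced by $\SCIVP$. More precisely, the classes $\PR$, $\CIVP$
and $\SCIVP$ cut $\Conn\sm\AC$ into four parts, and we will prove that
exactly three of them contain an additive function.

Our second topic is the cardinal
\[
\A(\mathcal F)=\min\{|F|\colon F\su\R^\R\mbox{ and }
g+F\not\su\mathcal F\mbox{ for all }g\in\R^\R\},
\]
where $\mathcal F\subsetneq\R^\R$ and $g+F=\{g+f\colon f\in F\}$.
Ciesielski and Miller \cite{CM} proved that $\A(\AC)=\A(\Dar)$.
Differences of the above classes were considered by Ciesielski, Natkaniec,
Rodr\'{\i}guez-Vidanes and Seoane-Sep\'ulveda \cite{CNRS}, who placed
$\AAA$ between $\omega_1$ and $\cc$. We know of no earlier model in which
this number exceeds $\omega_1$. We will find its exact value under
Martin's Axiom, for every size of the continuum.

Two known facts will be used. The first is a part of Kellum's theorem on
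blocking sets, see \cite[Thm. 1.2]{Na}. For the second see
\cite[Thm. 19.1]{Ke}.

\begin{theorem}\label{thK}
{\rm (Kellum)} Every $f\in\R^\R\sm\AC$ is disjoint from some closed set
$B\su\R^2$ such that $\pr(B)$ contains an interval.
\end{theorem}

\begin{theorem}\label{thM}
{\rm (Mycielski)} Let $G$ be a nonempty perfect Polish space and let
$R_i\su G^{n_i}$ be meager for $i<\omega$. Then there is a Cantor set
$P\su G$ such that no tuple of distinct points of $P$ belongs to any
$R_i$.
\end{theorem}

Section 2 contains three topological lemmas. In Section 3 we prove that
additive $\SCIVP$ connectivity functions are almost continuous, and in
Section 4 we construct the ZFC examples. Section 5 deals with $\AAA$. The
only forcing argument is postponed to Section 6.

\section{Continua and monotone blocking sets.}

Connectedness will be verified by the next criterion. For additive
functions it is due to Jones \cite{Jo}. We need it for arbitrary
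functions, so we recall the proof.

\begin{lemma}\label{lemConn}
If $f\colon\R\to\R$ meets every wide continuum, then $f$ is dense in
$\R^2$ and connected.
\end{lemma}

\proof The function is dense since it meets all horizontal segments. If it
is disconnected, then it misses a closed set which separates the plane.
Some component $Z$ of this set also separates the plane
\cite[Ch. V]{Ne}. Since $Z$ contains no whole vertical line, it is not
contained in one, so $\pr(Z)$ contains an interval. No subcontinuum of $Z$
is wide. Hence $Z$ is unbounded and, by the boundary bumping theorem, each
of its points lies in subcontinua of $Z$ of arbitrarily large diameter.
These are vertical segments. So the closed sets
$\{x\colon[k,k+1]\su Z_x\}$, $k\in\mathbb Z$, cover $\pr(Z)$. By the Baire
category theorem $Z$ contains a rectangle, which contradicts the density
of $f$. \qed

Almost continuity will be destroyed by closures of monotone functions.
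Zero-dimensional blocking sets were introduced by Roberts \cite{Ro}, and a
set of this kind is also used in \cite{CR}.

\begin{lemma}\label{lemBlock}
Let $h\colon\R\to\R$ be nondecreasing and let $a<b$. If $f(a)<h(a)$,
$f(b)>h(b)$ and $f|_{[a,b]}\cap\cl(h)=\emptyset$, then $f\notin\AC$.
\end{lemma}

\proof The function $f$ misses the closed set
\[
\bigl(\cl(h)\cap([a,b]\times\R)\bigr)\cup
\bigl(\{a\}\times[h(a),\infty)\bigr)\cup
\bigl(\{b\}\times(-\infty,h(b)]\bigr).
\]
Suppose that a continuous $\gamma$ misses it too. Then $\gamma(a)<h(a)$
and $\gamma(b)>h(b)$. Put $x=\sup\{z\in[a,b]\colon\gamma(z)\leq h(z)\}$.
As $h$ is nondecreasing, $\gamma(x)\leq h(x)$, so $x<b$. Also
$\gamma(z)>h(z)\geq h(x)$ for $z\in(x,b]$. Thus $\gamma(x)=h(x)$, a
contradiction. \qed

A {\em branch} of a continuum $C$ is a continuous function
$\varphi\su C$ with large domain such that for all $q\in J_\varphi$ and
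$y\in\R$
\begin{equation}\label{eqBranch}
q\in\cl\{x\colon\varphi(x)<y\}\cap\cl\{x\colon\varphi(x)>y\}
\ \mbox{ implies }\ (q,y)\in C.
\end{equation}
The restriction of a branch to a subinterval of $J_\varphi$ is again a
branch.

\begin{lemma}\label{lemBranch}
If $C$ is a wide continuum, then either $|C_x|=\cc$ for all $x$ in some
large set, or $C$ has a branch.
\end{lemma}

\proof For rational $c<d$ let $X_{c,d}$ be the set of all $x$ such that
$c,d\notin C_x$ and $|C_x\cap[c,d]|=1$. Since $C$ is compact, these sets
are Borel. If $x\in\pr(C)$ belongs to none of them, then $C_x$ is perfect.
So, if they are all meager, the first alternative holds.

Otherwise some $X_{c,d}$ contains a large set $G$. For $x\in G$ let
$\varphi(x)$ be the only point of $C_x\cap[c,d]$. The graph of $\varphi$
is closed in $G\times[c,d]$, so $\varphi$ is continuous. Fix $x_0\in G$
and a compact interval $I\su J_\varphi$, with $x_0$ in its interior, such
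that $C$ misses $I\times\{c,d\}$. Let $C'$ be the component of
$(x_0,\varphi(x_0))$ in $C\cap(I\times[c,d])$. By the boundary bumping
theorem $C'$ meets a vertical side of this rectangle, so it is wide.
Restrict $\varphi$ to the interior of $\pr(C')$. Now
$C'_x=\{\varphi(x)\}$ for all $x\in\dom\varphi$.

Suppose that $q,y$ satisfy the hypothesis of (\ref{eqBranch}) and
$(q,y)\notin C'$. Then there are $x_1,x_2\in\dom\varphi$ with
$\varphi(x_1)<y<\varphi(x_2)$, so close to $q$ that the segment joining
$(x_1,y)$ and $(x_2,y)$ misses $C'$. The union of this segment with
$\{x_1\}\times[y,\infty)$ and $\{x_2\}\times(-\infty,y]$ misses $C'$ and
separates $(x_1,\varphi(x_1))$ from $(x_2,\varphi(x_2))$. This is
impossible, as $C'$ is connected. \qed

\section{$\Add\cap\Conn\cap\SCIVP\su\AC$.}

We begin with a lemma about arbitrary functions. It uses the familiar
device of looking at the points which can be reached by a continuous
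function inside a given open set.

\begin{lemma}\label{lemReach}
For every $f\in\R^\R\sm\AC$ there are a closed set $B\su\R^2\sm f$, a
countable set $X\su\R$ and disjoint open sets $V_0,V_1\su\R^2$ such that
some vertical line meets both $V_0$ and $V_1$, and
\begin{equation}\label{eqReach}
\R^2\sm(V_0\cup V_1)\su B\cup(X\times\R).
\end{equation}
\end{lemma}

\proof Let $U\supseteq f$ be an open set containing no continuous function
from $\R$ to $\R$ and put $B=\R^2\sm U$. There is an integer $a$ such that
no continuous $\gamma\su U$ with domain $[a,a+1]$ agrees with $f$ at both
endpoints, since otherwise we could glue such functions together. Let
$V_0$ be the set of all $(x,y)$ with $x>a$ for which there is a continuous
$\gamma\su U$ with domain $[a,x]$, $\gamma(a)=f(a)$ and $\gamma(x)=y$.
Appending a segment to $\gamma$ we see that
\begin{itemize}
\item[($*$)] if $Q\su U$ is an open rectangle and $p\in Q$ belongs to
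$V_0\cup\{(a,f(a))\}$, then all points of $Q$ strictly to the right of $p$
belong to $V_0$.
\end{itemize}
Hence $V_0$ is nonempty. It is also open: apply ($*$) to a point of
$\gamma$ close to its right end. Clearly $\pr(V_0)=(a,s)$ for some
$s\leq\infty$. Put $V_1=\R^2\sm\cl(V_0)$.

Let $X$ consist of the numbers $\inf\pr(Q\cap V_0)$, where $Q\su U$ is an
open rectangle with rational vertices which meets $V_0$. By ($*$), a
boundary point of $V_0$ lying in such a $Q$ has first coordinate
$\inf\pr(Q\cap V_0)$. This gives (\ref{eqReach}).

Suppose that no vertical line meets both $V_0$ and $V_1$. Then $V_0$ is
dense in $(a,s)\times\R$ and so, by ($*$), it contains every $(x,y)\in U$
with $a<x\leq s$. If $s$ were finite we would get $(s,f(s))\in V_0$, which
is false. So $s=\infty$ and $(a+1,f(a+1))\in V_0$, contrary to the choice
of $a$. \qed

\begin{theorem}\label{thRigid}
If $f\in\Add\cap\Conn$ and $f|_P$ is continuous for some Cantor set $P$,
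then $f\in\AC$.
\end{theorem}

\proof Suppose that $f\notin\AC$. Then $f$ is a discontinuous additive
function, so it is dense in $\R^2$. Take $B,X,V_0,V_1$ from Lemma
\ref{lemReach} and put
\[
\Pi=f|_P,\qquad Z=B+\Pi=\{p+\pi\colon p\in B,\ \pi\in\Pi\}.
\]
The set $Z$ is closed since $\Pi$ is compact, and $Z\cap f=\emptyset$
since $f$ is a group.

In this proof a {\em rectangle} is a product $I\times T$ of nondegenerate
compact intervals, and $I$ is its {\em base}. Call it {\em crossed} if for
some $\pi\in\Pi$ one of its horizontal sides lies in $V_0+\pi$ and the
other in $V_1+\pi$. Crossed rectangles exist, because some vertical line
meets both $V_0$ and $V_1$. Shrinking the base keeps a rectangle crossed.

\medskip
\noindent{\sc Claim.} {\em If $I\times T$ is crossed, $x\in I$ and
$\varepsilon>0$, then there is a crossed rectangle $I'\times T'$ such that
$x$ is interior to $I'$, $T'\su T$, and each point of $I'\times T'$ is
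within $2\varepsilon$ of $Z$.}
\medskip

The points $\pi$ witnessing that $I\times T$ is crossed form a nonempty
relatively open subset of $\Pi$. Its projection is uncountable, so there
is a witness $\pi=(\pi_1,\pi_2)$ with $x-\pi_1\notin X$. Let
$O_i=(V_i+\pi)_x$ and $N=T\sm(O_0\cup O_1)$. By (\ref{eqReach}),
$\{x\}\times N\su Z$. The endpoints of $T$ lie in different sets $O_i$, so
$N$ is a nonempty compact subset of the interior of $T$. We may assume
that $\varepsilon$ is less than the distance from $N$ to these endpoints.

The open $\varepsilon$-neighborhood of $N$ is a finite union of disjoint
intervals. Its complement in $T$ is a finite union of closed, possibly
degenerate, intervals, each of which lies in $O_0$ or in $O_1$. The first
and the last of them lie in different sets $O_i$. So some component of the
neighborhood has one endpoint in $O_0$ and the other in $O_1$. Let $T'$ be
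its closure. Any sufficiently short $I'$ centered at $x$ is as required,
and the Claim is proved.

\medskip
Fix a crossed rectangle $I_0\times T_0$. The set
$Y=\{x\colon f(x)\notin T_0\}$ is dense, so we may assume that it contains
the endpoints of $I_0$. Starting with $\RR_0=\{I_0\times T_0\}$ we
construct finite families $\RR_n$ of crossed rectangles such that
\begin{itemize}
\item[(i)] the bases of the members of $\RR_n$ cover $I_0$, have pairwise
disjoint interiors, and have their endpoints in $Y$;
\item[(ii)] every member of $\RR_{n+1}$ is contained in a member of
$\RR_n$;
\item[(iii)] for $n\geq1$ every point of $\bigcup\RR_n$ is within $1/n$ of
$Z$.
\end{itemize}
To obtain $\RR_{n+1}$, take $I\times T\in\RR_n$ and apply the Claim, with
$2\varepsilon=1/(n+1)$, to every $x\in I$. This gives rectangles
$I'_x\times T'_x$. By compactness, finitely many points of $Y$ cut $I$
into closed intervals $I''$, each contained in some $I'_x$. For each $I''$
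put one such rectangle $I''\times T'_x$ into $\RR_{n+1}$.

Let $f^+$ be the set of all $(x,f(x))$, $x\in I_0$, such that for some $n$
we have $f(x)>\max T$ for all $I\times T\in\RR_n$ with $x\in I$. Define
$f^-$ in the same way, using $f(x)<\min T$. By (ii), if one of these
conditions holds for $n$ then it holds for all larger indices. So
$f^+\cap f^-=\emptyset$. Both sets are nonempty, as $f$ is dense. Both are
open in $f|_{I_0}$, since for $x'$ close to $x$ every base from $\RR_n$
which contains $x'$ also contains $x$.

Finally, they cover $f|_{I_0}$. Indeed, for $x\in Y$ we can take $n=0$. If
$x\notin Y$ then, by (i), $x$ belongs to exactly one base from each
$\RR_n$. The point $(x,f(x))$ has positive distance from $Z$ and so, by
(iii), for large $n$ it lies above or below the corresponding rectangle.
Thus $f|_{I_0}$ is disconnected, a contradiction. \qed

\begin{corollary}\label{corS}
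$\Add\cap\Conn\cap\SCIVP\su\AC$.
\end{corollary}

\proof Every $f\in\SCIVP$ has a continuous restriction to some Cantor set.
\qed

\section{Additive functions in $\Conn\sm\AC$.}

The goal of this section is the following ZFC theorem.

\begin{theorem}\label{thMain}
Each of the following classes contains an additive function:
\begin{itemize}
\item[\rm(a)] $\Conn\sm(\AC\cup\PR)$;
\item[\rm(b)] $\Conn\cap\PR\sm(\AC\cup\CIVP)$;
\item[\rm(c)] $\Conn\cap\CIVP\sm(\AC\cup\SCIVP)$.
\end{itemize}
\end{theorem}

As in \cite{CR}, we first lead the function through the gaps of a blocking
set and then extend it by transfinite induction. At each step we must
avoid fewer than $\cc$ homothetic copies of the blocking set, and this is
where the assumption on meager sets enters in \cite{CR}. We will instead
arrange that a copy is determined by three of its points. A similar way of
avoiding Baire category, by means of a perfect set which has small
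intersection with every translate of a given set, was used by Gruenhage
and by Darji and Keleti \cite{DK} for coverings of the line.

We need some preparation. Let $\langle I_n\colon n\geq1\rangle$ list the
rational intervals. By Theorem \ref{thM} there is a linearly independent
Cantor set. Choose countably many disjoint Cantor subsets of it which do
not exhaust it. Shrinking them and multiplying by nonzero rationals, we
get disjoint Cantor sets $S_n\su I_n$ such that $S=\bigcup_nS_n$ is
linearly independent and $W=\LIN(S)\neq\R$. Being a $\sigma$-compact
proper subspace of $\R$, the set $W$ is meager. So the relation
$x-x'\in W$ is meager and, by Theorem \ref{thM},
\begin{equation}\label{eqW}
\mbox{every large set meets $\cc$ many cosets of $W$.}
\end{equation}
Let $\T=\{\R\}$ in case (a), let $\T$ be the family of all intervals in
case (b), and let it be the family of all Cantor sets in case (c).
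Partition each $S_n$ into Cantor sets $S_{n,T}$, $T\in\T$. Put $T(x)=T$
for $x\in S_{n,T}$ and $T(x)=\R$ for $x\notin S$.

Choose successively points $a,b,d_1,d_2,\ldots$ with $a<b$ and
$d_n\in I_n$, each outside the span of $W$ and the preceding points. This
is possible since that span is meager. Put $D=\{d_n\colon n\geq1\}$,
\[
h(x)=\sum\{2^{-n!}\colon d_n\leq x\},\qquad K=\cl(h).
\]
The function $h$ is increasing and right continuous, it jumps exactly at
the points of $D$, and
\[
K=h\cup\{(d,h(d-))\colon d\in D\}\su\R\times(0,\infty).
\]
For $v=(v_1,v_2)\in\R^2$ and $r\in\Q\sm\{0\}$ let
$h_{v,r}=\{v+rp\colon p\in h\}$. This is the function
$x\mapsto v_2+rh((x-v_1)/r)$. We call it a {\em copy} of $h$.

\begin{lemma}\label{lemThree}
If $(v,r)\neq(v',r')$, then $|h_{v,r}\cap h_{v',r'}|\leq2$.
\end{lemma}

\proof We first check, by an argument in the style of von Neumann
\cite{vN}, that the points of $h$ are linearly independent. Let
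$x_1<\cdots<x_k$ and let $m_1,\ldots,m_k$ be nonzero integers. Then
\[
\sum_im_ih(x_i)=\sum_nc_n2^{-n!},\quad\mbox{where }
c_n=\sum_{i\colon d_n\leq x_i}m_i.
\]
The integers $c_n$ are bounded and, as $D$ is dense, $c_n=m_k\neq0$ for
infinitely many $n$. Take a large $N$ with $c_{N+1}\neq0$. Then
$0<|\sum_{n>N}c_n2^{-n!}|<2^{-N!}$, while $\sum_{n\leq N}c_n2^{-n!}$ is an
integer multiple of $2^{-N!}$. So the whole sum is not zero.

Now let $v+rp=v'+r'p'$ with $p,p'\in h$, that is, $v'-v=rp-r'p'$. If
$v=v'$, then independence gives $p=p'$ and $r=r'$, which is excluded. So
$v'-v\neq0$. The unique expansion of $v'-v$ in terms of points of $h$ has
at most two nonzero terms, and $p$ occurs in one of them. This leaves at
most two possibilities for $p$. \qed

An {\em approximation} is a partial function $g$ from $\R$ to $\R$ such
that
\begin{itemize}
\item $g$ is a linear subspace of $\R^2$, $|g|<\cc$ and
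$g\cap K=\emptyset$;
\item $g(x)\in T(x)$ for all $x\in\dom g$;
\item the elements of $S\sm\dom g$ are linearly independent modulo
$\dom g$.
\end{itemize}
For example, $\{(0,0)\}$ is an approximation. So is the union of a chain
of approximations, provided it has cardinality less than $\cc$. We say
that $x$ is {\em free} for $g$ if $x\in S\sm\dom g$ or
$x\notin\dom g+W$. Let $\Q K=\{rp\colon r\in\Q,\ p\in K\}$.

\begin{lemma}\label{lemExt}
Let $g$ be an approximation.
\begin{itemize}
\item[\rm(i)] Every vertical section of $g+\Q K$ has fewer than $\cc$
points. If $x$ is free for $g$, $y\in T(x)$ and $(x,y)\notin g+\Q K$, then
$\LIN(g\cup\{(x,y)\})$ is an approximation.
\item[\rm(ii)] For every $x\notin\dom g$ there are $w\in\R$,
$r\in\Q\sm\{0\}$ and $T\in\T\cup\{\R\}$ such that, for all but fewer than
$\cc$ points $y\in w+rT$, some approximation contains $g\cup\{(x,y)\}$.
\end{itemize}
\end{lemma}

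\proof (i) The first statement holds because the sections of $K$ are
finite. Let $g'=\LIN(g\cup\{(x,y)\})$. It is a function, since
$x\notin\dom g$. If $v+r(x,y)\in K$ with $v\in g$, then $r\neq0$ and
$(x,y)\in g+\Q K$. So $g'\cap K=\emptyset$. As $x$ is free, the elements
of $(S\sm\dom g)\cup\{x\}$ are independent modulo $\dom g$. Hence no point
of $S\sm\dom g$ other than $x$ enters $\dom g'$, and the remaining ones
are independent modulo $\dom g'$.

(ii) If $x\notin\dom g+W$, use (i) with $T(x)=\R$. Otherwise
$x=z+r_1s_1+\cdots+r_ks_k$, where $z\in\dom g$, $k\geq1$, the $r_i$ are
nonzero rationals and the $s_i\in S\sm\dom g$ are distinct. Using (i), add
$s_1,\ldots,s_{k-1}$ to the domain, and let $w$ be the resulting value at
$x-r_ks_k$. The point $s_k$ is still free, so (i) gives the conclusion
with $r=r_k$ and $T=T(s_k)$. \qed

Applying Lemma \ref{lemExt}(i) to $a,b,d_1,d_2,\ldots$ in turn, we get a
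countable approximation $g_0$ such that
\begin{equation}\label{eqStart}
g_0(a)<h(a),\quad g_0(b)>h(b),\quad
h(d-)<g_0(d)<h(d)\ \mbox{ for all }d\in D.
\end{equation}
The next lemma is the main step.

\begin{lemma}\label{lemHit}
Let $g\supseteq g_0$ be an approximation and let $C$ be a wide continuum.
Then some approximation containing $g$ meets $C$.
\end{lemma}

\proof Let $L=\dom g+W$. It is a union of fewer than $\cc$ cosets of $W$.
By Lemma \ref{lemExt}(i) we may assume that
\begin{equation}\label{eqCover}
(x,y)\in g+\Q K\ \mbox{ whenever $(x,y)\in C$ and $x\notin L$.}
\end{equation}
We will show that in this case $g$ itself meets $C$.

By (\ref{eqCover}), $|C_x|<\cc$ for $x\notin L$. By (\ref{eqW}), $L$
contains no large set. So, by Lemma \ref{lemBranch}, $C$ has a branch
$\varphi$. Let $G=\dom\varphi$ and
\[
\mathcal H=\{h_{v,r}\colon v\in g,\ r\in\Q\sm\{0\}\}.
\]
Then $|\mathcal H|<\cc$. If $x\in G\sm L$, then $(x,\varphi(x))=v+rp$ for
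some $v\in g$, $r\in\Q$ and $p\in K$. Since $x\notin\dom g$ and
$D\su\dom g$, we have $r\neq0$ and $p\in h$. Thus
\begin{equation}\label{eqH}
\varphi|_{G\sm L}\su\bigcup\mathcal H.
\end{equation}

Let $R$ be the set of all $(x_1,\ldots,x_4)\in G^4$ for which the points
$(x_i,\varphi(x_i))$ lie on a single copy of $h$, not necessarily from
$\mathcal H$. This set is analytic, so it has the Baire property. It is
not meager. Indeed, otherwise Theorem \ref{thM} gives a Cantor set
$P\su G$, with points pairwise incongruent modulo $W$, such that
$\varphi|_P$ has at most three points on each copy of $h$. Then
$|P\sm L|=\cc$, which contradicts (\ref{eqH}).

By the Kuratowski--Ulam theorem there are distinct $x_1,x_2,x_3\in G$ for
which $\{x\colon(x_1,x_2,x_3,x)\in R\}$ is nonmeager. By Lemma
\ref{lemThree} exactly one copy $h_{v,r}$ passes through the three points
$(x_i,\varphi(x_i))$. Hence the Borel set
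\[
E=\{x\in G\colon\varphi(x)=h_{v,r}(x)\}
\]
is nonmeager. By (\ref{eqW}), $|E\sm L|=\cc$. So, by (\ref{eqH}), some
member of $\mathcal H$ shares three points with $h_{v,r}$. Using Lemma
\ref{lemThree} again we conclude that $v=(v_1,v_2)\in g$.

The set $E$ is dense in some interval $J\su J_\varphi$. Choose $d\in D$
such that $q=v_1+rd\in J$. Then $q\in\dom g$ and $g(q)=v_2+rg(d)$. By
(\ref{eqStart}) this number lies strictly between $v_2+rh(d-)$ and
$v_2+rh(d)$. These are the two one-sided limits of $h_{v,r}$ at $q$, and
so also of $\varphi|_E$. By (\ref{eqBranch}), $(q,g(q))\in C$. \qed

\noindent{\sc Proof of Theorem \ref{thMain}.}
We build an increasing sequence $\langle g_\xi\colon\xi<\cc\rangle$ of
approximations, starting with $g_0$ and taking unions at limit steps. The
extensions found in Lemmas \ref{lemExt} and \ref{lemHit} add finitely many
generators, so we will have $|g_\xi|\leq|\xi|+\omega$. At successor steps
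we meet, one at a time, the following $\cc$ requirements on
$f=\bigcup_\xi g_\xi$.
\begin{itemize}
\item Each $x\in\R$ belongs to $\dom f$.
\item Each wide continuum meets $f$.
\item In case (a): for each Cantor set $P$ and $n<\omega$ there is
$x\in P$ with $f(x)>n$.
\item In case (b): for each Cantor set $P$ there is $x\in P$ such that
$f(x)$ is not in the ternary Cantor set.
\end{itemize}
For the second requirement use Lemma \ref{lemHit}, and for the others use
Lemma \ref{lemExt}(ii). In the last two we take any $x\in P\sm\dom g_\xi$
and note that $w+rT$ equals $\R$ in case (a) and contains an interval in
case (b).

The function $f$ is additive. It is connected and dense by Lemma
\ref{lemConn}. It misses $K$, so $f\notin\AC$ by (\ref{eqStart}) and Lemma
\ref{lemBlock}. Moreover, $f[S_{n,T}]\su T$ for all $n$ and $T\in\T$.

In case (a), $f$ is unbounded on every Cantor set, so $f\notin\PR$.

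In case (b), given $x$, we can choose among the sets $S_{n,T}$ a sequence
$P_k$ converging to $x$, alternately from the left and from the right,
with $f[P_k]\su(f(x)-1/k,f(x)+1/k)$. The perfect set
$\{x\}\cup\bigcup_kP_k$ shows that $f\in\PR$. On the other hand, $f$ is
dense and maps no Cantor set into the ternary one, so $f\notin\CIVP$.

In case (c), the sets $S_{n,T}$ show that $f\in\CIVP$, and
$f\notin\SCIVP$ by Corollary \ref{corS}. \qed

\section{Martin's Axiom and the cardinal $\AAA$.}

We now turn to translations of arbitrary families of functions. Our
results are the following.

\begin{theorem}\label{thMA}
Assume Martin's Axiom. Then
\[
\AAA=\A(\Dar\sm\AC)=
\begin{cases}
\kappa&\mbox{if $\cc=\kappa^+$ and $\cf(\kappa)>\omega$,}\\
\cc&\mbox{otherwise.}
\end{cases}
\]
\end{theorem}

For instance, under Martin's Axiom the number equals $\omega_1$ if
$\cc=\omega_2$, it equals $\omega_2$ if $\cc=\omega_3$, and it equals
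$\cc$ if $\cc=\omega_{\omega+1}$.

\begin{theorem}\label{thCon}
If ZFC is consistent, then so is ZFC together with
$\AAA=\covM=\cc=\omega_2$.
\end{theorem}

We start with the upper bounds. Estimates of this type are due to
\cite{CNRS}, and the trick of subtracting selectors of blocking sets comes
from \cite{CM}. We claim no novelty for the next lemma and prove it for
completeness.

\begin{lemma}\label{lemUp}
$\A(\Dar\sm\AC)\leq\cc$. If $\cc=\kappa^+=2^\kappa$ and
$\cf(\kappa)>\omega$, then $\A(\Dar\sm\AC)\leq\kappa$.
\end{lemma}

\proof If $f\notin\AC$, then there are a rational interval $J$ and a Borel
function $\beta\colon\R\to\R$ with $f(x)\neq\beta(x)$ for all $x\in J$.
Indeed, the projection of some compact part $B'$ of the set $B$ from
Theorem \ref{thK} contains a rational interval $J$, and we can put
$\beta(x)=\max B'_x$ on $J$.

Let $F$ be the family of all Borel functions and suppose that
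$g+F\su\Dar\sm\AC$. Take $J$ and $\beta$ as above for $g$. Changing
$-\beta$ at two points of $J$ we get $f\in F$ such that $g+f$ takes on $J$
the values $-1$ and $1$ but not $0$. This contradiction proves the first
inequality.

For the second, write $\R$ as the union of a strictly increasing
continuous chain $\langle L_\eta\colon\eta<\cc\rangle$ of linear subspaces
of size $\kappa$ containing $\Q$. Let
$\langle\sigma_\xi\colon\xi<\cc\rangle$ list all maps $\sigma$ into the
Borel functions such that $\dom\sigma\su\kappa$ and
$|\dom\sigma|=\kappa$. We define $f_\alpha\in\R^\R$ for $\alpha<\kappa$.
Given $x\in L_{\eta+1}\sm L_\eta$, assign distinct ordinals
$\alpha\in\dom\sigma_\xi$ to the $\kappa$ pairs $(\xi,y)$ with
$\xi\leq\eta$ and $y\in L_{\eta+1}$, and put
$f_\alpha(x)=\sigma_\xi(\alpha)(x)-y$. All remaining values are $0$.

Suppose that $g$ and all $g+f_\alpha$ are in $\Dar\sm\AC$. Take
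$J_\alpha,\beta_\alpha$ as above for $g+f_\alpha$. Since
$\cf(\kappa)>\omega$, there are $J$ and $\xi$ with
$\langle\beta_\alpha\colon J_\alpha=J\rangle=\sigma_\xi$. By the
construction,
\[
g(x)\notin L_{\eta+1}\ \mbox{ whenever $\eta\geq\xi$ and
$x\in J\cap L_{\eta+1}\sm L_\eta$.}
\]
Choose $\delta\geq\xi$ with $g[L_\delta]\su L_\delta$. Then $g$ maps
$J\cap L_\delta$ into $L_\delta$ and $J\sm L_\delta$ into
$\R\sm L_{\delta+1}$. So $g|_J$ is not constant and omits the dense set
$L_{\delta+1}\sm L_\delta$. Hence $g\notin\Dar$, a contradiction. \qed

In the next two lemmas we assume that
\begin{equation}\label{eqHyp}
\cc\mbox{ is regular and }\covM=\cc.
\end{equation}
Let $\J$ be the ideal of sets covered by fewer than $\cc$ meager subsets
of $\R$. It is closed under unions of fewer than $\cc$ sets, it contains
all sets of size less than $\cc$, and no interval belongs to it. The words
``almost all'' will refer to $\J$.

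Fix an infinite $F\su\R^\R$ with $|F|<\cc$. Whenever $e,f\in F$ and a
rational interval $J$ are such that $(f-e)|_{J\sm N}$ is continuous for
some $N\in\J$, choose one such $N$. Let $N^*\in\J$ be the union of the
chosen sets. By induction find pairwise disjoint countable dense sets
$D_{f,z}\su\R\sm N^*$ for $f\in F$ and $z\in\R$. Let
$\{A_z\colon z\in\R\}$ be an almost disjoint family of infinite sets of
positive integers. Enumerate $D_{f,z}$ without repetitions as
$\{d^{f,z}_n\colon n\in A_z\}$ and put
\[
h_{f,z}(x)=\sum\{2^{-n}\colon n\in A_z,\ d^{f,z}_n\leq x\}.
\]
This is an increasing right continuous function which jumps exactly at the
points of $D_{f,z}$. The sum is taken over an infinite subset of $A_z$, so
\begin{equation}\label{eqInj}
h_{f,z}(x)\neq h_{f,z'}(x)\ \mbox{ for all $x$ and all $z\neq z'$.}
\end{equation}

We wish to choose $t(f)\in\R$ for each $f\in F$ and keep $g+f$ away from
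the closure of $h_{f,t(f)}$. The following notions describe the choices
which leave enough room. A {\em test} is a pair $(e,\varphi)$, where
$e\in F$ and $\varphi$ is a continuous real function with large domain.
For $E\su F$ and $t\colon E\to\R$ consider the equations
\begin{equation}\label{eqTie}
\varphi(x)+f(x)-e(x)=h_{f,t(f)}(x)\qquad(f\in E).
\end{equation}
Let $U(t,e,\varphi)$ be the set of all $x\in\dom\varphi$ which satisfy
none of them. The test is {\em tied} to $t$ if one of these equations
holds for almost all $x$ in some subinterval of $J_\varphi$. We call $t$
{\em good} if $U(t,e,\varphi)\notin\J$ for every test $(e,\varphi)$ which
is not tied to $t$. Notice that every $t$ is good when $|E|\leq1$.

\begin{lemma}\label{lemGood}
If $E\su F$ is infinite and $|E|^+<\cc$, then there is $O\su\R$ with
$|O|<\cc$ such that every $t\colon E\to\R\sm O$ is good.
\end{lemma}

\proof Let $\nu=|E|$. For $e\in F$ call $t\colon E\to\R$ {\em $e$-bad} if
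some test $(e,\varphi_t)$ is not tied to $t$ and $U(t,e,\varphi_t)\in\J$.
We claim that every family of pairwise disjoint $e$-bad functions has size
at most $\nu$. This suffices: take a maximal such family for each $e$ and
let $O$ be the union of the ranges of all their members.

So suppose that $\T$ is a family of $\nu^+$ pairwise disjoint $e$-bad
functions. Thinning out $\T$ and restricting the functions $\varphi_t$, we
may assume that all $J_{\varphi_t}$ are equal to one rational interval
$J$. Let $Y$ be the set of all $x\in\bigcap_{t\in\T}\dom\varphi_t$ which
lie in no $U(t,e,\varphi_t)$ and in no $D_{f,t(f)}$, where $t\in\T$ and
$f\in E$. Then $J\sm Y\in\J$. The functions
\[
u_{f,t}=(h_{f,t(f)}-\varphi_t)|_Y
\]
are continuous, and
\begin{equation}\label{eqPig}
\forall x\in Y\ \forall t\in\T\ \exists f\in E\quad
u_{f,t}(x)=f(x)-e(x).
\end{equation}
For $f\in E$ and distinct $s,t\in\T$ let
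$Z_{f,s,t}=\{x\in Y\colon u_{f,s}(x)=u_{f,t}(x)\}$. This set is closed in
$Y$, so its boundary in $Y$ is nowhere dense. Since $\nu^+<\cc$, there is
$x_0\in Y$ outside all these boundaries. For $x=x_0$ one $f\in E$ works in
(\ref{eqPig}) for $\nu^+$ many $t$. Let $s_0$ be one of these $t$. For
each of the others, $x_0$ is in the interior of $Z_{f,s_0,t}$ relative to
$Y$. Hence there are a rational interval $J'\su J$ and a family
$\T'\su\T$ of size $\nu^+$ such that
\begin{equation}\label{eqSame}
\mbox{the functions $u_{f,t}$, $t\in\T'$, all agree on $Y\cap J'$.}
\end{equation}

Let $f'\in E\sm\{f\}$ and let $s,t\in\T'$ be distinct. By (\ref{eqSame}),
on $Y\cap J'$ we have
\[
u_{f',s}-u_{f',t}=h_{f',s(f')}-h_{f',t(f')}-h_{f,s(f)}+h_{f,t(f)}.
\]
As $s\cap t=\emptyset$, the four functions on the right have pairwise
disjoint dense sets of jumps. So the right hand side has unequal one-sided
limits at a dense set of points, and therefore its set of zeros is nowhere
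dense. It follows that almost every $x\in J'$ belongs to $Y$ and to none
of these sets $Z_{f',s,t}$. For such an $x$, two distinct members of $\T'$
have the same witness in (\ref{eqPig}), and this witness can only be $f$.
By (\ref{eqSame}), $u_{f,t}(x)=f(x)-e(x)$ for all $t\in\T'$. Thus
$(e,\varphi_t)$ is tied to $t$ for every $t\in\T'$, a contradiction. \qed

\begin{lemma}\label{lemShift}
Suppose that $F$ is the union of pairwise disjoint, possibly empty, sets
$E_n$, $n\in\mathbb Z$, and that $t\colon F\to\R$ is such that every
$t|_{E_n}$ is good. Then $g+F\su\Conn\sm\AC$ for some $g\in\R^\R$.
\end{lemma}

\proof Write $h_f=h_{f,t(f)}$ and $D_f=D_{f,t(f)}$. For $f\in E_n$ choose
$a_f<b_f$ in $(n,n+1)$, so that all these points are distinct and lie
outside $\bigcup_{f\in F}D_f$. Call a point $(x,y)$ {\em admissible} if
$(x,y+f(x))\notin\cl(h_f)$ whenever $x\in(n,n+1)$ and $f\in E_n$. On each
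vertical line fewer than $\cc$ points are not admissible. So there is a
function $g_0$ on $\bigcup_{f\in F}(D_f\cup\{a_f,b_f\})$, consisting of
admissible points, such that for all $f\in F$ and $q\in D_f$
\[
(g_0+f)(a_f)<h_f(a_f),\qquad(g_0+f)(b_f)>h_f(b_f),
\]
\begin{equation}\label{eqGap}
h_f(q-)<(g_0+f)(q)<h_f(q).
\end{equation}
Let $e\in F$ and let $C$ be a wide continuum. We claim that
\begin{itemize}
\item[($**$)] either $g_0+e$ meets $C$, or for $\cc$ many $x$ there is an
admissible point $(x,y)$ with $(x,y+e(x))\in C$.
\end{itemize}
This is clear if $|C_x|=\cc$ on a large set. Otherwise, by Lemma
\ref{lemBranch}, $C$ has a branch $\varphi$, and we may assume that
$J_\varphi\su(n,n+1)$ for some $n$. For every
$x\in U(t|_{E_n},e,\varphi)\sm\dom g_0$ the point $(x,\varphi(x)-e(x))$ is
admissible. So ($**$) holds if $U(t|_{E_n},e,\varphi)\notin\J$.

In the remaining case $(e,\varphi)$ is tied to $t|_{E_n}$. That is, for
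some $f\in E_n$ we have $\varphi=h_f-(f-e)$ almost everywhere on a
rational interval $J\su J_\varphi$. In particular, $(f-e)|_{J\sm N}$ is
continuous for some $N\in\J$, and hence $(f-e)|_{J\sm N^*}$ is continuous.
Take $q\in D_f\cap J$ and recall that $q\notin N^*$. The set of all
$x\in J\sm N^*$ with $\varphi(x)=h_f(x)-(f-e)(x)$ is dense in $J$. Along
this set, the one-sided limits of $\varphi$ at $q$ are
\[
h_f(q-)-(f-e)(q)\quad\mbox{and}\quad h_f(q)-(f-e)(q).
\]
By (\ref{eqGap}), $(g_0+e)(q)$ lies strictly between them. So $g_0+e$
meets $C$ by (\ref{eqBranch}), and ($**$) is proved.

There are at most $\cc$ pairs $(e,C)$ for which $g_0+e$ misses $C$. By
induction, choose for each of them an admissible point as in ($**$), using
distinct first coordinates outside $\dom g_0$. Add these points to $g_0$
and extend the result to a function $g\in\R^\R$ consisting of admissible
points. For each $f\in F$ we have $g+f\in\Conn$ by Lemma \ref{lemConn} and
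$g+f\notin\AC$ by Lemma \ref{lemBlock}. \qed

\begin{corollary}\label{corLow}
Assume {\rm(\ref{eqHyp})} and let $\omega\leq\kappa<\cc$. If
$\kappa^+<\cc$ or $\cf(\kappa)=\omega$, then $\AAA>\kappa$.
\end{corollary}

\proof A family $F$ of size $\kappa$ can be split into countably many sets
$E_n$, each of which either has at most one element or is infinite with
$|E_n|^+<\cc$. Apply Lemmas \ref{lemGood} and \ref{lemShift}. \qed

\noindent{\sc Proof of Theorem \ref{thMA}.}
Martin's Axiom implies (\ref{eqHyp}), as well as $2^\kappa=\cc$ for all
infinite $\kappa<\cc$. Since $\AAA\leq\A(\Dar\sm\AC)$, the theorem follows
from Lemma \ref{lemUp} and Corollary \ref{corLow}. \qed

\section{Consistency of $\AAA=\cc=\omega_2$.}

It remains to prove Theorem \ref{thCon}. Our forcing terminology follows
Kunen \cite{Ku}. Let $\PP$ be the set of all pairs $(p,\Sigma)$, where $p$
is a countable partial function from $\omega_1$ to $\omega_1$ and
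$\Sigma\su\omega_1^{\omega_1}$ is countable. Put
$(p',\Sigma')\leq(p,\Sigma)$ if $p'\supseteq p$, $\Sigma'\supseteq\Sigma$
and $p'\sm p$ is disjoint from $\bigcup\Sigma$. This order is countably
closed. We need the following result, which is \cite[Lemma 3.6 and
Thm. 3.7]{CM} for $\kappa=\lambda=\omega_3$, with $\R$ identified with
$\omega_1$.

\begin{theorem}\label{thCM}
{\rm (Ciesielski, Miller)} It is consistent, relative to ZFC, that
$\cc=\omega_1$ and that for any $\omega_2$ dense subsets of $\PP$ some
filter in $\PP$ meets them all.
\end{theorem}

Let $M$ be a model as in Theorem \ref{thCM} and let $M[H]$ be obtained by
adding $\omega_2$ Cohen reals. Then cardinals are preserved and
$\covM=\cc=\omega_2$ in $M[H]$. From now on $\PP$ is the order computed in
$M$. The next lemma is a standard variant of Easton's lemma.

\begin{lemma}\label{lemEaston}
In $M[H]$, for any dense sets $\Delta_j\su\PP$, $j<\omega_2$, some filter
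in $\PP$ meets them all.
\end{lemma}

\proof Work in $M$ with names $\dot\Delta_j$ which every Cohen condition
forces to be dense. Let $\Delta'_j$ be the set of all $u\in\PP$ such that
every Cohen condition forces that $u$ extends an element of
$\dot\Delta_j$. To see that $\Delta'_j$ is dense, start with any $u$.
Build a decreasing transfinite sequence $u_\xi\leq u$ and pairwise
incompatible Cohen conditions $c_\xi$ such that $c_\xi$ forces
$u_\xi\in\dot\Delta_j$, and continue until the antichain is maximal. By
the countable chain condition this happens at a countable stage. Since
$\PP$ is countably closed, we can pass the limit stages and find a lower
bound of all $u_\xi$. It belongs to $\Delta'_j$. Now a filter from $M$
which meets every $\Delta'_j$ also meets every $\Delta_j$. \qed

\noindent{\sc Proof of Theorem \ref{thCon}.}
We work in $M[H]$, where (\ref{eqHyp}) holds. Let
$F=\{f_\alpha\colon\alpha<\omega_1\}\su\R^\R$ be listed without
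repetitions and use the notation of Section 5. By Lemmas \ref{lemUp} and
\ref{lemShift} it is enough to find a good $t\colon F\to\R$.

Apply Lemma \ref{lemGood} to each set $\{f_\alpha\colon\alpha<\delta\}$,
$\omega\leq\delta<\omega_1$, and choose distinct reals $z_\xi$,
$\xi<\omega_1$, outside all the resulting sets $O$. For a partial function
$p$ from $\omega_1$ to $\omega_1$ let $t_p(f_\alpha)=z_{p(\alpha)}$,
$\alpha\in\dom p$. Thus $t_p$ is good whenever $\dom p$ is a countably
infinite ordinal.

For a test $(e,\varphi)$ and $x\in\dom\varphi$ let
\[
\tau(e,\varphi,x)=\{(\alpha,\xi)\in\omega_1\times\omega_1\colon
\varphi(x)+f_\alpha(x)-e(x)=h_{f_\alpha,z_\xi}(x)\}.
\]
By (\ref{eqInj}) this is a partial function. By the countable chain
condition it is contained in $\bigcup\Sigma$ for some
$\Sigma\su\omega_1^{\omega_1}$ which belongs to $M$ and is countable
there.

List the meager $F_\sigma$ sets in type $\omega_2$ and let $N_i$ be the
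union of the first $i$ of them. Every member of $\J$ is contained in some
$N_i\in\J$. For a test $(e,\varphi)$ and $i<\omega_2$ let
$\Delta(e,\varphi,i)$ be the set of all $(p,\Sigma)\in\PP$ such that
\begin{itemize}
\item either $(e,\varphi)$ is tied to $t_p$,
\item or $\tau(e,\varphi,x)\su\bigcup\Sigma$ for some
$x\in U(t_p,e,\varphi)\sm N_i$.
\end{itemize}
This set is dense. Indeed, any condition can be extended to a condition
$(p,\Sigma)$ for which $\dom p$ is an arbitrarily large countably infinite
ordinal. If $(e,\varphi)$ is not tied to the good function $t_p$, choose
$x\in U(t_p,e,\varphi)\sm N_i$ and enlarge $\Sigma$ to cover
$\tau(e,\varphi,x)$.

There are $\omega_2$ tests. By Lemma \ref{lemEaston} some filter $\Gamma$
meets all the sets $\Delta(e,\varphi,i)$ and all the dense sets
$\{(p,\Sigma)\colon\alpha\in\dom p\}$. Let
$p^*\colon\omega_1\to\omega_1$ be the union of the first coordinates of
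the members of $\Gamma$ and put $t=t_{p^*}$.

Suppose that $(e,\varphi)$ is not tied to $t$ and let $i<\omega_2$. Take
$(p,\Sigma)\in\Gamma\cap\Delta(e,\varphi,i)$. As $t_p\su t$, the test is
not tied to $t_p$. So there is $x\in U(t_p,e,\varphi)\sm N_i$ with
$\tau(e,\varphi,x)\su\bigcup\Sigma$. The set $\tau(e,\varphi,x)$ misses
$p$ by the choice of $x$, and it misses $p^*\sm p$ by the definition of
the order. Hence $x\in U(t,e,\varphi)\sm N_i$. Since $i$ was arbitrary,
$U(t,e,\varphi)\notin\J$. Thus $t$ is good. \qed

We do not know whether the assumption (\ref{eqHyp}) can be dropped from
Corollary \ref{corLow}, or whether $\AAA=\A(\Dar\sm\AC)$ is a theorem of
ZFC.

\begin{thebibliography}{99}

\bibitem{Ba} D.~Banaszewski, {\em On some subclasses of additive
functions}, Ph.D. thesis, {\L}\'od\'z University, 1997 (in Polish).

\bibitem{CJ} K.~Ciesielski, J.~Jastrz\c{e}bski, Darboux-like functions
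within the classes of Baire one, Baire two, and additive functions,
{\em Topology Appl.} 103 (2000), 203--219.

\bibitem{CM} K.~Ciesielski, A.~W.~Miller, Cardinal invariants concerning
functions whose sum is almost continuous, {\em Real Anal. Exchange} 20
(1994--95), 657--672; arXiv:math/9410201.

\bibitem{CNRS} K.~C.~Ciesielski, T.~Natkaniec,
D.~L.~Rodr\'{\i}guez-Vidanes, J.~B.~Seoane-Sep\'ulveda, Additivity
coefficients for all classes in the algebra of Darboux-like maps on $\R$,
{\em Results Math.} 76 (2021), Paper No.~7.

\bibitem{CR} K.~Ciesielski, A.~Ros{\l}anowski, Two examples concerning
almost continuous functions, {\em Topology Appl.} 103 (2000), 187--202.

\bibitem{DK} U.~B.~Darji, T.~Keleti, Covering $\R$ with translates of a
compact set, {\em Proc. Amer. Math. Soc.} 131 (2003), 2593--2596.

\bibitem{GN} R.~G.~Gibson, T.~Natkaniec, Darboux like functions,
{\em Real Anal. Exchange} 22 (1996--97), 492--533.

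\bibitem{Jo} F.~B.~Jones, Connected and disconnected plane sets and the
functional equation $f(x)+f(y)=f(x+y)$, {\em Bull. Amer. Math. Soc.} 48
(1942), 115--120.

\bibitem{Ke} A.~S.~Kechris, {\em Classical Descriptive Set Theory},
Springer, 1995.

\bibitem{Ku} K.~Kunen, {\em Set Theory}, North-Holland, 1980.

\bibitem{Na} T.~Natkaniec, Almost continuity, {\em Real Anal. Exchange} 17
(1991--92), 462--520.

\bibitem{vN} J.~von Neumann, Ein System algebraisch unabh\"angiger Zahlen,
{\em Math. Ann.} 99 (1928), 134--141.

\bibitem{Ne} M.~H.~A.~Newman, {\em Elements of the Topology of Plane Sets
of Points}, 2nd ed., Cambridge Univ. Press, 1951.

\bibitem{Ro} J.~H.~Roberts, Zero-dimensional sets blocking connectivity
functions, {\em Fund. Math.} 57 (1965), 173--179.

\bibitem{St} J.~Stallings, Fixed point theorems for connectivity maps,
{\em Fund. Math.} 47 (1959), 249--263.

\end{thebibliography}

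\end{document}
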